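\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\Aev}{\mathcal A^{ev}}
\newcommand{\B}{\mathcal B}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\s}{\mathfrak s}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{The oscillator ideal and bounded weight $\mathfrak{sp}(2n)$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\ge2$. Grantcharov and Serganova proved that every block of bounded weight $\mathfrak{sp}(2n)$-modules containing an infinite-dimensional module is equivalent to a block of weight modules over the Weyl algebra. They deduced that there are enough projectives, and described the blocks by quivers with relations. We give a short proof of these results. Its main step is that the kernel of the oscillator homomorphism equals its own square, which we see by inverting one root vector. The same localization determines the annihilators of the simple bounded modules. Coherent families, twisted localization, $W$-algebras and the complete reducibility of cuspidal modules are not used.
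\end{abstract}

\maketitle

\section{Introduction}

To understand a category of modules one has to know its simple objects and the ways in which they can be glued together. For weight modules with finite multiplicities over a simple Lie algebra, the first problem was solved by Fernando \cite{F} and Mathieu \cite{M}. Their work singles out the category $\B$ of \emph{bounded} modules, whose weight multiplicities have a common upper bound.

For $\g=\mathfrak{sp}(2n)$, $n\ge2$, the gluing problem in $\B$ was solved by Grantcharov and Serganova \cite{GS}, who reduced it to the even part $\Aev$ of the Weyl algebra. Let $I$ be the kernel of the oscillator homomorphism $U(\g)\to\Aev$. The heart of their proof is that $I$ kills every bounded module with the appropriate generalized central character. They obtain this by first constructing injective hulls. That construction rests on Mathieu's coherent families and twisted localization, and on the theorem of Britten, Khomenko, Lemire and Mazorchuk \cite{BKLM} that cuspidal modules are completely reducible. Two other approaches to the latter theorem have appeared since. Mazorchuk and Stroppel \cite{MS} use induction on $n$ and explicit computations in rank two. Liu and Li \cite{LL} pass to finite-dimensional modules over the minimal $W$-algebra, which are semisimple by work of Premet \cite{Pr} (see also \cite{Pe}).

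In this paper we prove the theorem of \cite{GS} (Theorem \ref{main} below) without these tools. After a long root vector is inverted, the oscillator homomorphism splits, and its kernel is generated by a copy of $\mathfrak{sp}(2n-2)$. This Lie algebra is perfect, so $I^2=I$ (Theorem \ref{idem}). Thus a module built from modules killed by $I$ is itself killed by $I$, and no extensions have to be computed. The root vectors of the same copy of $\mathfrak{sp}(2n-2)$ act nilpotently on the localization of a simple bounded module. In Section \ref{simple} this gives a short proof of the facts about simple modules that \cite{GS} quotes from \cite{M}. Projectives and injectives are then read off from the Weyl algebra, and the semisimplicity of the cuspidal blocks becomes a consequence instead of an input.

The closest antecedent of our argument is Petukhov's observation \cite[Proposition 3.2]{Pe} that, outside type $A$, the ideal of codimension one in the minimal $W$-algebra is idempotent, because it is generated by a perfect Lie algebra. That proof relies on Premet's description of the $W$-algebra by generators and relations. Here the same mechanism is run in $U(\g)$ itself, using one commutator identity. Localization at a long root vector goes back to Joseph, and its tensor decomposition is studied in \cite{Pr,Liu}; we need only the elementary Lemma \ref{split}. Section \ref{weyl} contains known material (see \cite{GS,BBF}), with proofs included for completeness.

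Apart from textbook facts on highest weight modules and quivers, we quote two general theorems: Duflo's theorem on primitive ideals and the translation principle. Both are stated where they are used.

\section{Weight modules and the cube quiver}\label{weyl}

We work over $\C$. The Weyl algebra $\A$ has generators $t_i,\partial_i$, $1\le i\le n$, with $[\partial_i,t_j]=\delta_{ij}$ and $[t_i,t_j]=[\partial_i,\partial_j]=0$. Weights are taken with respect to the elements $h_i=t_i\partial_i+\half$, so they differ by $\half$ from those in \cite[\S2]{GS}. We write $M^\mu$ for a weight space, and $\mathfrak m_\mu$ for the ideal of $\C[h_1,\dots,h_n]$ generated by all $h_i-\mu_i$.

The generators $t_i$ and $\partial_i$ have weights $\varepsilon_i$ and $-\varepsilon_i$, and $\A=\bigoplus_{\alpha\in\Z^n}\A^\alpha$. Each $\A^\alpha$ is free of rank one over $\C[h_1,\dots,h_n]$, generated by the shortest monomial of weight $\alpha$. Put
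\[
Q=\Big\{\alpha\in\Z^n \;\Big|\; \sum\alpha_i\in2\Z\Big\},\qquad \Aev=\bigoplus_{\alpha\in Q}\A^\alpha .
\]

Fix a coset $c\in\C^n/Q$. Let $S$ be the set of indices $i$ such that $\mu_i\in\half+\Z$ for $\mu\in c$, and put $k(c)=|S|$. The signs of the $\mu_i$, $i\in S$, divide $c$ into nonempty \emph{chambers}, indexed by $s\in\{\pm\}^S$. Choose a weight $\mu(s)$ in each chamber.

The quiver $V_k$ has vertex set $\{\pm\}^k$ and two opposite arrows along each edge of this cube. Its relations say that a path changing some coordinate twice is zero, and that any two of the remaining paths with the same source and target are equal.

\begin{theorem}\label{quiver}
The functor $M\mapsto(M^{\mu(s)})_s$ is an equivalence from the category of bounded weight $\Aev$-modules with support in $c$ to the category of finite-dimensional representations of $V_{k(c)}$. The same holds for $\A$ and a coset of $\Z^n$.
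\end{theorem}

\begin{proof}
Let $\mathcal C$ be the linear category with object set $c+\Z^n$, morphism spaces $\mathcal C(\mu,\nu)=\A^{\nu-\mu}/\A^{\nu-\mu}\mathfrak m_\mu$, and composition induced by multiplication. All morphism spaces are one-dimensional. Weight $\A$-modules with support in $c+\Z^n$ are the linear functors from $\mathcal C$ to vector spaces. Weight $\Aev$-modules with support in $c$ are the linear functors on the full subcategory with object set $c$.

The two composites of the steps $t_i:\mu\to\mu+\varepsilon_i$ and $\partial_i:\mu+\varepsilon_i\to\mu$ both equal the scalar $\mu_i+\half$. Divide the second step by this scalar whenever it is nonzero. The two steps are then mutually inverse, unless $\mu_i=-\half$, in which case both composites vanish. Steps in different directions commute. Let $y_{\nu\mu}$ be the composite of the steps along a shortest lattice path from $\mu$ to $\nu$. It spans $\mathcal C(\mu,\nu)$, and
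\begin{equation}\label{rule}
y_{\kappa\nu}\,y_{\nu\mu}=
\begin{cases}
0&\text{if $\mu_i\nu_i<0$ and $\nu_i\kappa_i<0$ for some $i\in S$,}\\
y_{\kappa\mu}&\text{otherwise.}
\end{cases}
\end{equation}
Hence weights with the same signs are isomorphic objects, and both categories are equivalent to the full subcategory on the $\mu(s)$. By \eqref{rule}, this is the path category of $V_{k(c)}$ modulo its relations.
\end{proof}

The proof shows that multiplicities are constant on chambers. Thus, on one coset, finite multiplicities are automatically bounded. The vertex $s$ corresponds to a simple module $L_s$, whose support is the chamber $s$. Its projective cover is
\[
P_s=\Aev/\Aev\mathfrak m_{\mu(s)},
\]
which is multiplicity free with support $c$ and represents the functor $M\mapsto M^{\mu(s)}$. By \eqref{rule}, the pairing $\mathcal C(\nu,\mu(-s))\times\mathcal C(\mu(s),\nu)\to\mathcal C(\mu(s),\mu(-s))$ is nonzero for every $\nu$. Therefore $P_s\cong\mathcal C(-,\mu(-s))^*$, that is, $P_s$ is also the injective hull of $L_{-s}$.

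Call a vertex of $V_k$ even or odd according to its number of minus signs. Let $V_k'$ be the subquiver formed by the arrows from even to odd vertices, and $V_k''$ the one formed by the remaining arrows. Any representation of $V_k'$ or $V_k''$ extends by zero to a representation of $V_k$.

\begin{lemma}\label{type}
For $k\ge3$ the quiver $V_k$ with its relations is wild. For $k=2$ its indecomposables are the four projectives and the indecomposables of $V_2'$ and $V_2''$, which are tame quivers of type $A_3^{(1)}$. There are four indecomposables for $k=1$, and one for $k=0$.
\end{lemma}

\begin{proof}
We argue as in \cite[\S2]{GS}. For $k\ge3$ the graph of $V_k'$ is neither Dynkin nor affine, so $V_k'$ is already wild.

Let $k\le2$ and let $M$ be indecomposable. Suppose that a path of length two from $s$ acts nontrivially on $m\in M^{\mu(s)}$. Then $k=2$, the path ends at $-s$, and the map $P_s\to M$ defined by $m$ is nonzero on the simple socle of $P_s$. Since $P_s$ is injective, $M\cong P_s$.

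Otherwise all paths of length two act by zero. Write the space at each vertex as $K_s\oplus N_s$, where $K_s$ is the common kernel of the outgoing arrows. Every arrow has its image in some $K_s$. So the even $N_s$ with the odd $K_s$ form a direct summand, and the remaining spaces form a complement. Thus $M$ comes from $V_k'$ or $V_k''$. For $k=1$ these quivers have type $A_2$.
\end{proof}

\section{The oscillator homomorphism}

Let $W\subset\A$ be the span of all $t_i,\partial_i$. The commutator is a symplectic form on $W$, and the elements $\half(uv+vu)$, $u,v\in W$, span a Lie algebra $\g=\mathfrak{sp}(W)$. When regarded in $U=U(\g)$, these elements are denoted by $X_{u,v}$. They satisfy
\begin{equation}\label{bracket}
[X_{a,b},X_{u,v}]=[b,u]X_{a,v}+[a,u]X_{b,v}+[b,v]X_{a,u}+[a,v]X_{b,u}.
\end{equation}
The inclusion $\g\subset\A$ induces a surjection $\omega:U\to\Aev$, and we put $I=\ker\omega$.

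The elements $X_{t_i,\partial_i}$, which map to $h_i$, span a Cartan subalgebra $\h$, and $Q$ is the root lattice. As positive root vectors we take all $X_{t_i,t_j}$ and the $X_{t_i,\partial_j}$ with $i<j$, so that $\rho=(n,\dots,2,1)$. We write $L(\lambda)$ for the simple module of highest weight $\lambda$ and $\chi_\lambda$ for its central character. Under $\ad\g$ we have $\Aev\cong\bigoplus_{m\ge0}S^{2m}W$, a sum of pairwise nonisomorphic simple modules.

\begin{lemma}\label{simplealg}
The algebra $\Aev$ is simple. Hence $I$ is a maximal ideal.
\end{lemma}

\begin{proof}
A nonzero ideal contains some summand $S^{2m}W$, hence $t_1^{2m}$ and $\partial_1^{2m}$. It therefore contains
\[
t_1^{2m}\partial_1^{2m}=\prod_{j=0}^{2m-1}(t_1\partial_1-j)\quad\text{and}\quad
\partial_1^{2m}t_1^{2m}=\prod_{j=1}^{2m}(t_1\partial_1+j).
\]
These are coprime polynomials in $t_1\partial_1$.
\end{proof}

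The center $Z$ of $U$ is mapped to $\g$-invariants, that is, to scalars. Put $\sigma=\omega|_Z$. In the module $\A/\sum_i\A t_i$ the images of $1$ and $\partial_n$ are highest weight vectors. Their weights $\lambda^+$ and $\lambda^-$ are given by
\begin{equation}\label{osc}
\lambda^\pm+\rho=(n-\half,\dots,\tfrac32,\pm\half).
\end{equation}
Consequently $\chi_{\lambda^\pm}=\sigma$, and $\Ann L(\lambda^\pm)=I$ by Lemma \ref{simplealg}.

\section{Localization at one long root}

From now on $n\ge2$, except in Proposition \ref{sl2}. Put
\[
p=\partial_n,\qquad q=t_n,\qquad \partial=\partial_{n-1},\qquad t=t_{n-1},\qquad e=X_{p,p}.
\]
Let $W'$ be the span of the $t_i,\partial_i$ with $i<n$. Then
\[
\g=\mathfrak a\oplus\s\oplus X_{q,W'}\oplus\C X_{q,q},
\]
where $\mathfrak a=X_{p,W}$, and $\s=\mathfrak{sp}(W')$ is spanned by the $X_{u,v}$ with $u,v\in W'$. By \eqref{bracket}, $\mathfrak a$ is a subalgebra, $[\mathfrak a,e]\subset\C e$ and $[\mathfrak a,\s]\subset\mathfrak a$.

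Since $\ad e$ is locally nilpotent, the powers of $e$ form an Ore set in $U$. Let $U_e$ be the localization. The map $\omega$ extends to $U_e\to\Aev[p^{-2}]$, with kernel $I_e=U_eI$. Let $B\subset U_e$ be the subalgebra generated by $\mathfrak a$ and $e^{-1}$.

\begin{lemma}\label{split}
The map $\omega:B\to\Aev[p^{-2}]$ is an isomorphism. In particular, $B$ is a simple domain and $U_e=B\oplus I_e$.
\end{lemma}

\begin{proof}
Let $v_1,\dots,v_{2n-1}$ be the standard generators of $\A$ other than $p$. By the PBW theorem, $B$ is spanned by the ordered monomials $e^j\prod_iX_{p,v_i}^{m_i}$, $j\in\Z$. Such a monomial maps to $p^{2j+\sum m_i}\prod_iv_i^{m_i}$ plus terms of lower degree in the $v_i$. These leading terms run exactly once through a basis of $\Aev[p^{-2}]$. Finally, a localization of the simple domain $\Aev$ is a simple domain.
\end{proof}

Let $\pi:U_e\to B$ be the projection along $I_e$, which is an algebra homomorphism. Define
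\[
\theta:\g\to I_e,\qquad \theta(x)=x-\pi(x).
\]
Then $\theta(\mathfrak a)=0$. Since $p$ commutes with $W'$, applying $\omega$ shows that
\begin{equation}\label{pi}
\pi(X_{u,v})=\half e^{-1}(X_{p,u}X_{p,v}+X_{p,v}X_{p,u})\qquad(u,v\in W').
\end{equation}
Since $\pi$ preserves commutators,
\begin{equation}\label{theta}
\theta([x,y])=[x,\theta(y)]+[\theta(x),\pi(y)]\qquad(x,y\in\g).
\end{equation}

\begin{lemma}\label{key}
$(i)$ The elements of $\theta(\s)$ commute with $B$, and $\theta|_\s$ is a homomorphism of Lie algebras.

$(ii)$ The ideal $I_e$ is generated by $\theta(\s)$.
\end{lemma}

\begin{proof}
(i) For $x\in\mathfrak a$ and $y\in\s$, \eqref{theta} gives $[x,\theta(y)]=\theta([x,y])=0$. So $\theta(\s)$ commutes with $B$. For $x,y\in\s$, \eqref{theta} now reads $\theta([x,y])=[\theta(x),\theta(y)]$.

(ii) Let $K\subset I_e$ be the ideal of $U_e$ generated by $\theta(\s)$, and let $\mathfrak k=\theta^{-1}(K)\supset\mathfrak a\oplus\s$. By \eqref{theta},
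\begin{equation}\label{cong}
\theta([x,y])\equiv[x,\theta(y)]\pmod K\qquad(x\in\mathfrak k,\ y\in\g).
\end{equation}
In particular $\mathfrak k$ is a subalgebra.

Take $y\in X_{q,W'}$. If $x=e$ or $x\in X_{p,W'}$, then $[x,y]\in\mathfrak a\oplus\s$ by \eqref{bracket}. So, by \eqref{cong}, $\theta(y)$ commutes with these $x$ modulo $K$. By \eqref{pi} it then commutes modulo $K$ with $\pi(\s)$. It also commutes modulo $K$ with $\s$, since $x\equiv\pi(x)$ for $x\in\s$. Using \eqref{cong} again we get $[\s,y]\subset\mathfrak k$.

Hence $\mathfrak k$ contains $[\s,X_{q,W'}]=X_{q,W'}$, and also $[X_{q,\partial},X_{q,t}]=X_{q,q}$. Thus $\mathfrak k=\g$. It follows that $U_e=B+K$, and $K=I_e$ by Lemma \ref{split}.
\end{proof}

\begin{theorem}\label{idem}
If $n\ge2$, then $I^2=I$.
\end{theorem}

\begin{proof}
Since $\s=[\s,\s]$, Lemma \ref{key} gives $\theta(\s)\subset I_e^2$, and then $I_e=I_e^2$. As $IU_e\subset I_e=U_eI$, this implies $I\subset U_eI^2$. So every element of $I$ is sent into $I^2$ by left multiplication with a power of $e$. The algebra $U$ is Noetherian, so $I$ is finitely generated as a right ideal, and $e^mI\subset I^2$ for some $m$. The two-sided ideal $\{a\in U\mid aI\subset I^2\}$ therefore contains both $I$ and $e^m\notin I$. By Lemma \ref{simplealg} it contains $1$.
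\end{proof}

\section{Annihilators of simple bounded modules}\label{simple}

In this section $M$ is an infinite-dimensional simple weight $\g$-module with all multiplicities at most $d$. Recall that a root vector acts on a simple module either injectively or locally nilpotently, because the vectors killed by its powers form a submodule.

For linearly independent $u,v\in W$ with $[u,v]=0$, put
\[
D(u,v)=X_{u,u}X_{v,v}-X_{u,v}^2 .
\]
The three elements of $\g$ in this formula commute. By \eqref{pi}, $D(p,\partial)=e\,\theta(X_{\partial,\partial})$.

\begin{lemma}\label{minor}
$D(u,v)^d\in\Ann M$ for all such $u,v$.
\end{lemma}

\begin{proof}
Every ideal of $U$ is stable under $Sp(W)$, and this group is transitive on the pairs $(u,v)$. So it suffices to treat $D(p,\partial)$, and we may twist $M$ by the normalizer of $\h$.

Suppose that all long root vectors act locally nilpotently. Then $M$ is a direct sum of finite-dimensional simple $\mathfrak{sl}(2)^{\oplus n}$-modules. Each of them has a weight in $\{0,1\}^n$, so $\dim M<\infty$, a contradiction. After a twist we may therefore assume that $e$ acts injectively. Then $M_e=U_e\otimes_UM$ is the increasing union of the subspaces $e^{-j}M$, so its multiplicities are also at most $d$.

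Put $F=\theta(X_{\partial,\partial})$, $H=\theta(X_{t,\partial})$ and $b=\pi(X_{t,t})\ne0$. By \eqref{pi}, $H$ and $Fb$ have weight zero, so they act on each weight space of $M_e$. By Lemma \ref{key}(i), $[H,Fb]=-2Fb$. Thus $Fb$ shifts the generalized eigenspaces of $H$, and is nilpotent on each weight space. Hence $F^db^d=(Fb)^d$ kills $M_e$.

Since $F$ commutes with $B$, the set $\{a\in B\mid F^daM_e=0\}$ is a two-sided ideal of $B$. It contains $b^d\ne0$, hence $1$, by Lemma \ref{split}. So $D(p,\partial)^d=e^dF^d$ kills $M$.
\end{proof}

Consider the following condition on $l=\lambda+\rho$, which appears in \cite[\S9]{M}:
\begin{equation}\label{halfint}
l_1,\dots,l_n\in\half+\Z,\qquad l_1>\dots>l_{n-1}>|l_n|.
\end{equation}
When it holds we call $\chi_\lambda$ \emph{regular half-integral}. No nonzero finite-dimensional module has such a central character.

\begin{proposition}\label{ann}
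We have $\Ann M=\Ann L(\lambda)$, where $\lambda$ satisfies \eqref{halfint} and lies in a finite set depending only on $n$ and $d$. If $M$ has central character $\sigma$, then $\Ann M=I$.
\end{proposition}

\begin{proof}
Duflo's theorem \cite{D} says that the annihilator of any simple $U$-module is $\Ann L(\lambda)$ for some $\lambda$. Choose such a $\lambda$ for $M$, and let $w$ be a highest weight vector of $L=L(\lambda)$. The ideal $\Ann M$ has infinite codimension, so $\dim L=\infty$. By Lemma \ref{minor}, $D(u,v)^dw=0$ for all $u,v$. We apply this to three kinds of pairs.

\emph{The pairs $(\partial_i,t_{i+1})$, $i<n$.} As $X_{t_{i+1},t_{i+1}}w=0$, we get $X_{\partial_i,t_{i+1}}^{2d}w=0$. By $\mathfrak{sl}(2)$-theory,
\begin{equation}\label{first}
\lambda_i-\lambda_{i+1}\in\{0,1,\dots,2d-1\}.
\end{equation}

\emph{The pair $(p,\partial)$.} If $e$ were locally nilpotent on $L$, then $\lambda$ would be dominant integral by \eqref{first}, and $L$ would be finite-dimensional. So $L$ embeds in $U_e\otimes_UL$. The positive root vectors $X_{t,t}$ and $X_{p,t}$ kill $w$, and $[X_{p,t},X_{p,\partial}]=-e$. Hence \eqref{pi} gives
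\[
\theta(X_{t,t})w=0,\qquad \theta(X_{t,\partial})w=(\lambda_{n-1}+\half)w.
\]
Also $\theta(X_{\partial,\partial})^dw=e^{-d}D(p,\partial)^dw=0$. By Lemma \ref{key}(i) these three operators give an action of $\mathfrak{sl}(2)$. Therefore
\begin{equation}\label{second}
\lambda_{n-1}+\half\in\{0,1,\dots,d-1\}.
\end{equation}
By \eqref{first} and \eqref{second} there are finitely many possible $\lambda$, all $l_i$ lie in $\half+\Z$, and $l_1>\dots>l_n$. It remains to prove $l_{n-1}+l_n>0$.

\emph{The pair $(p,\partial)$ in rank two.} The last two coordinates define a subalgebra $\mathfrak{sp}(4)=\mathfrak u^-\oplus\mathfrak{gl}(2)\oplus\mathfrak u^+$, where $\mathfrak u^-$ is spanned by $X_{p,p},X_{p,\partial},X_{\partial,\partial}$. Induce $N_0=U(\mathfrak{gl}(2))w$ from $\mathfrak{gl}(2)\oplus\mathfrak u^+$ to obtain the highest weight $\mathfrak{sp}(4)$-module $N=S(\mathfrak u^-)\otimes N_0$. The natural map $N\to L$ is injective on $N_0$ and kills the nonzero vector $D(p,\partial)^d\otimes w$. So its kernel contains a highest weight vector lying in $S^j(\mathfrak u^-)\otimes N_0$ for some $j>0$.

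By Harish-Chandra's theorem, the weight of this vector plus $(2,1)$ is a signed permutation of $(l_{n-1},l_n)$. Adding the two coordinates gives
\[
\pm l_{n-1}\pm l_n=l_{n-1}+l_n-2j
\]
for some choice of signs. Since $j>0$ and both $2l_{n-1}$ and $2l_n$ are odd, both signs must be minus. Thus $l_{n-1}+l_n=j>0$, which proves \eqref{halfint}.

Finally, if $\chi_\lambda=\sigma$, then $l$ is a signed permutation of \eqref{osc}. Condition \eqref{halfint} forces $\lambda=\lambda^\pm$, and so $\Ann M=I$.
\end{proof}

\section{From bounded modules to quiver representations}

Let $\B$ be the category of bounded weight $\g$-modules, and $\B^\chi$ the full subcategory of modules with generalized central character $\chi$. It is the product of its subcategories $\B^\chi_c$, $c\in\C^n/Q$, of modules supported in $c$, subject to a common bound on multiplicities.

\begin{theorem}\label{killed}
The ideal $I$ annihilates every module in $\B^\sigma$. Thus $\B^\sigma$ is the category of bounded weight $\Aev$-modules.
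\end{theorem}

\begin{proof}
We may assume that $M\in\B^\sigma$ is cyclic. Then $IM$ is finitely generated. If it is nonzero, it has a simple quotient $L\in\B^\sigma$, necessarily infinite-dimensional. Proposition \ref{ann} gives $IL=0$. But $I(IM)=IM$ by Theorem \ref{idem}, so $IL=L$, a contradiction. Conversely, $Z$ acts by $\sigma$ on every $\Aev$-module.
\end{proof}

We use the translation principle in the following form \cite[Theorem 4.1]{BG}. Let $\lambda+\rho$ and $\lambda'+\rho$ be regular dominant weights with integral difference, and let $E$ be the simple finite-dimensional module with extremal weight $\lambda-\lambda'$. Consider the functor $T$ that sends $M$ to the $\chi_\lambda$-component of $E\otimes M$. Then $T$ is an equivalence from the category of all modules with generalized central character $\chi_{\lambda'}$ to that for $\chi_\lambda$. A quasi-inverse is obtained in the same way from $E^*$.

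Let $\chi=\chi_\lambda$ be regular half-integral. Changing the sign of $l_n$ in \eqref{halfint} does not change $\chi$, so we may assume $l_n>0$. The principle then applies with $\lambda'=\lambda^+$. Both functors preserve bounded weight modules, so we obtain an equivalence
\[
T:\B^\sigma\to\B^\chi .
\]
It moves each coset $c$ by $\lambda-\lambda^+\in\Z^n$, which does not change $k(c)$.

\begin{theorem}\label{main}
Let $\g=\mathfrak{sp}(2n)$, $n\ge2$.

$(i)$ Every bounded module is a finite direct sum of objects of the categories $\B^\chi$. If $\chi$ is not regular half-integral, then $\B^\chi$ consists of finite-dimensional modules and is semisimple.

$(ii)$ If $\chi$ is regular half-integral, then $\B^\chi$ is equivalent to the category of bounded weight $\Aev$-modules. The block $\B^\chi_c$ is equivalent to the category of finite-dimensional representations of $V_k$, where $k=k(c)$. It has $2^k$ simple objects $TL_s$ and $2^k$ indecomposable projectives $TP_s$. The module $TP_s$ is the projective cover of $TL_s$ and the injective hull of $TL_{-s}$.

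$(iii)$ The category $\B$ has enough projectives.

$(iv)$ The block in $(ii)$ is wild if and only if $k\ge3$, so wild blocks exist exactly when $n>2$. For $k\le2$, and hence for all blocks of $\mathfrak{sp}(4)$, the indecomposables are given by Lemma \ref{type}.
\end{theorem}

\begin{proof}
(i) The center preserves the finite-dimensional weight spaces of $M\in\B$, so $M=\bigoplus_\chi M_\chi$ with $M_\chi\in\B^\chi$. Each nonzero $M_\chi$ has a simple subquotient. By Proposition \ref{ann}, an infinite-dimensional one occurs for only finitely many $\chi$. A finite-dimensional one has a weight in $\{0,1\}^n$, so it too occurs for only finitely many $\chi$.

If $\chi$ is not regular half-integral, then all simple subquotients of $M_\chi$ are finite-dimensional, and hence isomorphic. Every weight of $M_\chi$ occurs in one of them, so $\dim M_\chi<\infty$. Semisimplicity follows from Weyl's theorem.

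(ii) Combine $T$ with Theorems \ref{killed} and \ref{quiver}.

(iii) By (i) and (ii) it is enough to consider $M\in\B^\sigma$, with multiplicities at most $d$, say. It is a quotient of $\bigoplus_{c,s}P_s\otimes M^{\mu(s)}$, where $s$ runs over the chambers of $c$. This module is projective, and its multiplicities are at most $2^nd$.

(iv) Apply Lemma \ref{type}, noting that $k(c)$ takes every value from $0$ to $n$.
\end{proof}

The description of these modules by localization, given in \cite[\S4]{GS}, also follows. Restricted duals are taken with respect to the anti-involution $t_i\leftrightarrow\partial_i$.

\begin{corollary}
Let $L\in\B$ be simple and infinite-dimensional. There are $n$ pairwise orthogonal long roots whose root vectors act injectively on $L$. For any such set $\Gamma$, the localization $\mathcal D_\Gamma L$ at these root vectors is the injective hull of $L$, and its restricted dual is the projective cover of $L$.
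\end{corollary}

\begin{proof}
Let $f$ be the product of the root vectors. If $f$ is injective on $L$, then $\mathcal D_\Gamma L$ is characterized as a module $J\supset L$ such that $f$ is bijective on $J$ and locally nilpotent on $J/L$. Injectivity, bijectivity and local nilpotence of $f$ are preserved by translation, since $E$ has a flag on whose quotients these commuting root vectors act by zero. Duality also commutes with translation. So we may assume $L=L_s\in\B^\sigma$.

By \eqref{rule}, for $i\notin S$ both $t_i^2$ and $\partial_i^2$ are injective on $L_s$. For $i\in S$, only $t_i^2$ is injective when $s_i=+$, and only $\partial_i^2$ when $s_i=-$. Thus $\Gamma$ exists. Applying the automorphisms $t_i\mapsto\partial_i$, $\partial_i\mapsto-t_i$ for suitable $i$, we may assume that $\omega(f)=t_1^2\cdots t_n^2$ and $s=(+,\dots,+)$.

By \eqref{rule}, $f$ is bijective on the injective hull $P_{-s}$ of $L_s$. A high power of $f$ moves any weight into the chamber $s$, where $P_{-s}$ coincides with $L_s$. Hence $P_{-s}=\mathcal D_\Gamma L_s$. Finally, duality fixes $L_s$, which is determined by its support, and it exchanges injective hulls with projective covers.
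\end{proof}

The hypothesis $n\ge2$, which entered through $\s\ne0$, cannot be dropped.

\begin{proposition}\label{sl2}
For $n=1$ the category $\B$ has no nonzero projective object.
\end{proposition}

\begin{proof}
Let $h$ be the standard Cartan element of $\mathfrak{sl}(2)$ and $\Omega$ the Casimir element. Each weight component $U^\alpha$, $\alpha\in2\Z$, is free of rank one over $U^0=\C[h,\Omega]$. Fix $\mu$. Given a finite-dimensional $\C[\Omega]$-module $N$, let $h$ act on it by $\mu$ and form the coinduced module $C(N)=\bigoplus_\alpha\Hom_{U^0}(U^\alpha,N)$. The functor $C$ is exact and takes values in $\B$. Moreover
\[
\Hom_U(P,C(N))=\Hom_{\C[\Omega]}(P^\mu,N)\qquad(P\in\B).
\]
So if $P$ is projective in $\B$, then $P^\mu$ is projective among finite-dimensional $\C[\Omega]$-modules. Every Jordan block is a nonsplit quotient of a larger one, so $P^\mu=0$. This holds for all $\mu$.
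\end{proof}

\begin{thebibliography}{99}

\bibitem{BBF} V. Bekkert, G. Benkart, V. Futorny, \emph{Weight modules for Weyl algebras}, Contemp. Math. \textbf{343} (2004), 17--42.

\bibitem{BG} J. N. Bernstein, S. I. Gelfand, \emph{Tensor products of finite and infinite dimensional representations of semisimple Lie algebras}, Compositio Math. \textbf{41} (1980), 245--285.

\bibitem{BKLM} D. Britten, O. Khomenko, F. Lemire, V. Mazorchuk, \emph{Complete reducibility of torsion free $C_n$-modules of finite degree}, J. Algebra \textbf{276} (2004), 129--142.

\bibitem{D} M. Duflo, \emph{Sur la classification des id\'eaux primitifs dans l'alg\`ebre enveloppante d'une alg\`ebre de Lie semi-simple}, Ann. of Math. \textbf{105} (1977), 107--120.

\bibitem{F} S. Fernando, \emph{Lie algebra modules with finite-dimensional weight spaces I}, Trans. Amer. Math. Soc. \textbf{322} (1990), 757--781.

\bibitem{GS} D. Grantcharov, V. Serganova, \emph{Category of $\mathfrak{sp}(2n)$-modules with bounded weight multiplicities}, arXiv:math/0510058.

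\bibitem{Liu} G. Liu, \emph{Root vector localization and minimal nilpotent finite $W$-algebras}, arXiv:2611.05855.

\bibitem{LL} G. Liu, M. Li, \emph{Minimal nilpotent finite $W$-algebra and cuspidal module category of $\mathfrak{sp}_{2n}$}, arXiv:2411.06768.

\bibitem{M} O. Mathieu, \emph{Classification of irreducible weight modules}, Ann. Inst. Fourier \textbf{50} (2000), 537--592.

\bibitem{MS} V. Mazorchuk, C. Stroppel, \emph{Blocks of the category of cuspidal $\mathfrak{sp}_{2n}$-modules}, Pacific J. Math. \textbf{251} (2011), 183--196.

\bibitem{Pe} A. Petukhov, \emph{Finite-dimensional representations of minimal nilpotent $W$-algebras and zigzag algebras}, arXiv:1610.03423.

\bibitem{Pr} A. Premet, \emph{Enveloping algebras of Slodowy slices and the Joseph ideal}, J. Eur. Math. Soc. \textbf{9} (2007), 487--543.

\end{thebibliography}

\end{document}
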